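\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\wa}{\widehat}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\wE}{\widehat E}
\newcommand{\rhors}{\rho^r,\rho^s}
\newcommand{\ers}{E^r,E^s}
\newcommand{\cp}{\mA\rtimes_\nu\wa\mG}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Hilbert extensions by averaging:\\ a short proof and a correction}
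\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho$ be a quasi-special endomorphism of a $C^*$-algebra $\mA$ with centre $\mZ$. A theorem of Vasselli asserts that a certain bundle has a section exactly when the symmetry intertwiners of $\rho$ form the dual of a group bundle whose crossed product $\mF$ has fixed-point algebra $\mA$ and satisfies $\mA'\cap\mF=\mZ$. By averaging over the fibres, we give a short proof of everything except the last relation, in full generality. That relation is false in general: we give a counterexample over the unit interval. We prove it over a dense open subset of the base, and everywhere under a regularity condition which holds whenever the local sections used in the original proof exist.

\medskip
\noindent{\em AMS Subj. Class.:} 46L05, 46L08, 22D35.
\end{abstract}

\section{Introduction.}

Doplicher and Roberts showed that an endomorphism $\rho$ of a $C^*$-algebra $\mA$ with trivial centre, having permutation symmetry and a special conjugate, is implemented by a Hilbert space in a larger algebra $\mF$. A compact group acts on $\mF$ with fixed-point algebra $\mA$, and $\mA$ has trivial relative commutant (\cite{DR89}). When $\mA$ has a non-trivial centre $\mZ$, the last property is replaced by {\em minimality},
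\begin{equation}\label{min}
\mA'\cap\mF=\mZ\ .
\end{equation}
Baumg\"artel and Lled\'o constructed minimal extensions when the intertwiner spaces are free modules (\cite{BL04}). In \cite{V}, Vasselli allows arbitrary intertwiner spaces. The Hilbert space becomes a vector bundle $E$ over the spectrum $X$ of the $\rho$-invariant part of $\mZ$, and the group becomes a group bundle, whose fibres may jump.

The main theorem of that paper, \cite[Theorem 6.5]{V}, involves a bundle $\Omega_E\to X$, built from a dual action $\mu$ of the bundle $\mathcal{SU}E$ of special unitaries (see \S\ref{notation}). It asserts that, for quasi-special $\rho$, the following are equivalent:
\begin{itemize}
\item[(S)] $\Omega_E\to X$ has a section;
\item[(H)] there are a compact group bundle $\mG\subseteq\mathcal{SU}E$ and a dual action $\nu$ with $\nu(\ers)_\mG=(\rhors)_\eps$ for all $r,s$, such that $\mF=\cp$ has fixed-point algebra $\mA$ and satisfies (\ref{min}).
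\end{itemize}
Such an $\mF$ is called a {\em Hilbert extension}. As in the proof given in \cite{V}, $\nu$ is understood to extend $\mu$.

{\em We do not prove the theorem in this form, because the implication {\rm(S)}$\Rightarrow${\rm(H)} is false.} It fails for a special endomorphism of a subalgebra of $C([0,1],M_2(\mO_2))$, whether or not $\nu$ is required to extend $\mu$. The original proof relies on local sections of $\mathcal{SU}E\to\mG\backslash\mathcal{SU}E$ (\cite[Lemma 6.3]{V}, \cite[Lemma 2.5]{Vgb}), and these need not exist when the fibres of $\mG$ jump.

The only clause that fails is (\ref{min}). We prove the rest of the theorem with no added hypothesis, together with the one-to-one correspondence between sections and pairs $(\mG,\nu)$. We then prove (\ref{min}) under a condition on $\rho$ which holds whenever those local sections exist. In particular, we obtain the theorem exactly as stated in all the cases where the lemma used in its original proof is true.

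The proof in \cite{V} determines the relative commutant of $\mA$ in a larger crossed product, by reduction to trivial bundles. It then applies \cite[Theorem 6.1]{Vgb}, which rests on a theory of homogeneous bundles and induced $C^*$-bundles. We use none of this. Our tool is the Haar integral on one fibre, taken with a weight. Matrix coefficients as weights give the centre of the crossed product, and also minimality. Weights concentrated near a stabilizer give the fixed-point algebra. The existence of $\mu$ and of its crossed product, without which $\Omega_E$ is not defined, is the only part of the theory that we quote.

Several ideas are borrowed. Dividing the crossed product by a point of the spectrum of its centre, and taking the stabilizer as gauge group, is due to Doplicher and Roberts (\cite{DR88,DR89}); the version with sections is Vasselli's (\cite{Vgb,V}). The computation with coefficients in Lemma \ref{coef} appears in \cite[Lemma 6.1]{V} and in \cite{CV}. The generators in Lemma \ref{centre} are those of \cite{DR88} and \cite[Lemma 6.4]{V}. Averaging against a concentrated weight is familiar from the theory of induced algebras (cf.\ \cite{Ech}).

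\medskip

The paper has the following plan.

In \S\ref{notation} we recall the objects occurring in (S) and (H).

In \S\ref{averages} we establish the properties of fibrewise averages that we need.

In \S\ref{main} we prove the correspondence with sections (Theorem \ref{thm}) and the minimality result (Theorem \ref{thmmin}). The counterexample is in \S\ref{example}.

\section{Keywords and Notation.}\label{notation}

Algebras other than ideals are unital, and so are morphisms. We write $[S]$ for the closed linear span of $S$. Haar measures have mass one.

\medskip

Let $X$ be a compact Hausdorff space. A {\em $C(X)$-algebra} $\mD$ is a $C^*$-algebra with $C(X)$ in its centre. Its fibres are $\mD_x:=\mD/[C_x(X)\mD]$, where $C_x(X)$ is the ideal of functions vanishing at $x$. The images in $\mD_x$ of an element $b$ and of a subset $\mN$ are $b_x$ and $\mN_x$. The function $x\mapsto\|b_x\|$ is upper semicontinuous, with supremum $\|b\|$ (\cite[Appendix C]{Wil}). The fibres of a $C(X)$-subalgebra embed in those of $\mD$, as one sees from an approximate unit of $C_x(X)$. If $\mN\subseteq\mD$ is a closed $C(X)$-submodule, a partition of unity gives
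\begin{equation}\label{pu}
b_x\in[\mN_x]\ \text{ for all }x\in X\quad\Longrightarrow\quad b\in\mN\ .
\end{equation}
The disjoint union $\wa\mD$ of the fibres has the topology generated by the sets $\{v\in\mD_x: x\in W,\ \|v-b_x\|<\delta\}$, with $W$ open, $b\in\mD$, $\delta>0$.

\medskip

Let $E\to X$ be a Hermitian vector bundle of rank $d>1$. We write $E^r$ for its tensor powers, $\lambda E\subset E^d$ for its top exterior power, and $\wE^r$, $\wa{\lambda E}$ for their modules of sections; thus $\wE^0=C(X)$. The {\em Cuntz-Pimsner algebra} $\mO_E$ (\cite{Pim}) is the universal $C(X)$-algebra generated by $\wE$ with
\[
\psi^*\psi'=\langle\psi,\psi'\rangle\ ,\qquad\sum_l\psi_l\psi_l^*=1\ ,
\]
where $\{\psi_l\}$ is a finite frame. Its fibres are the simple Cuntz algebra $\mO_d$ (\cite{Cun}). Products $\psi_L=\psi_{l_1}\cdots\psi_{l_r}$ form a frame of $\wE^r\subset\mO_E$, and the bundle maps from $E^r$ to $E^s$ form the space $(\ers)=[\wE^s\wE^{r*}]$. We write $(\iota,E^r)$ for $\wE^r$. Put $\sigma(b):=\sum_l\psi_lb\psi_l^*$, and let $\theta$ be the representation of the finite permutations on tensor factors. For $\varphi\in\wE^r$ and $\psi\in\wE$ we have $\theta(r,1)\varphi\psi=\psi\varphi$, that is, $\sigma(\varphi)=\theta(r,1)\varphi$.

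\medskip

We abbreviate $\mathcal{SU}E$ to $\mK$, with fibres $K_x=SU(E_x)$, and write $yv$ for $y^{\otimes r}v$. A {\em compact group bundle} $\mG\subseteq\mK$ is a closed subset whose fibres $G_x$ are subgroups. A {\em gauge action} on $\mD$ is a family of actions of $G_x$ on $\mD_x$ which is continuous as a map $\mG\times_X\wa\mD\to\wa\mD$. An element $b$ is {\em fixed} if each $b_x$ is. The fixed elements of $\mO_E$ and of $(\ers)$, for the natural gauge action, form $\mO_\mG$ and $(\ers)_\mG$.

\medskip

Let $\rho$ be an endomorphism of $\mA$, and $\mZ$ the centre of $\mA$. From now on $C(X):=\{z\in\mZ:\rho(z)=z\}$. Put $\iota:=\rho^0$ and
\[
(\rhors):=\{t\in\mA: t\rho^r(a)=\rho^s(a)t,\ a\in\mA\}\ .
\]
A {\em weak permutation symmetry} is a unitary representation $\eps$ of the finite permutations in $\mA$, on which $\rho$ acts as the shift, and which sends permutations of $\{1,\dots,n\}$ into $(\rho^n,\rho^n)$. The {\em symmetry intertwiners} are
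\[
(\rhors)_\eps:=\{t\in(\rhors):\eps(s,1)t=\rho(t)\eps(r,1)\}\ ;
\]
note that $(\iota,\iota)_\eps=C(X)$. One calls $\rho$ {\em weakly special} if, for some $d>1$, there is a full Hilbert $C(X)$-module $\mR\subseteq(\iota,\rho^d)_\eps$ with
\[
R^*\rho(R')=(-1)^{d-1}d^{-1}R^*R'\quad(R,R'\in\mR)\ ,\qquad[\mR\mR^*]=C(X)P_{\eps,d}\ ,
\]
where $P_{\eps,d}$ is the antisymmetrizer. Then $\mR$ is the module of sections of a line bundle, whose Chern class is denoted by $c_1(\rho)$. Such a $\rho$ is {\em quasi-special} if
\begin{equation}\label{quasi}
(\rhors)=[\rho^s(\mZ)(\rhors)_\eps]=[(\rhors)_\eps\rho^r(\mZ)]
\end{equation}
for all $r,s$, and {\em special} if all intertwiners are symmetry intertwiners.

\medskip

A {\em dual action} of $\mG$ is an injective $C(X)$-morphism $\nu:\mO_\mG\to\mA$ with $\nu\circ\sigma=\rho\circ\nu$ and $\nu(\ers)_\mG\subseteq(\rhors)$. The {\em crossed product} $\cp$ is the universal $C^*$-algebra generated by images of $\mA$ and $\mO_E$ subject to
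\begin{equation}\label{rel}
t=\nu(t)\quad(t\in\mO_\mG)\ ,\qquad\psi a=\rho(a)\psi\quad(\psi\in\wE,\ a\in\mA)\ .
\end{equation}
These relations make $C(X)$ central. The gauge action on the crossed product is the one which fixes $\mA$ and is the natural action on $E$.

Let $\rho$ be weakly special, and let $E$ have rank $d$ and first Chern class $c_1(\rho)$. By \cite[Theorems 5.1 and 3.11]{VII}, {\em there is a dual action $\mu$ of $\mK$ with $\mu\circ\theta=\eps$ and $\mu(\wa{\lambda E})=\mR$, and $\mA$ embeds in $\mB:=\mA\rtimes_\mu\wa\mK$.} We fix these data. By definition, $\Omega_E$ is the spectrum of the centre $\mC$ of $\mB$. By Gel'fand duality, a section of $\Omega_E\to X$ is a morphism $\chi:\mC\to C(X)$ which is the identity on $C(X)$.

\section{Averages over group bundles.}\label{averages}

The functions
\begin{equation}\label{mc}
y\mapsto\langle w,yv\rangle\ ,\qquad v,w\in E^r_x\ ,\ r\geq0\ ,
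\end{equation}
span a unital algebra which separates the points of $K_x$. It is self-adjoint, because the conjugate of an entry of a special unitary matrix is a cofactor. By the Stone-Weierstrass theorem it is dense in $C(G)$ for every closed subgroup $G\subseteq K_x$.

\begin{lem}\label{lift}
Let $\mG\subseteq\mK$ be a compact group bundle, and $x\in X$.
\begin{enumerate}
\item Every $G_x$-invariant vector $v\in E^r_x$ is the value of a section in $(\iota,E^r)_\mG$.
\item If $y\in K_x$ fixes $t(x)$ for all $t\in(\iota,E^r)_\mG$ and all $r$, then $y\in G_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Point 1: the quotient $\mG\backslash\mK$ is compact Hausdorff, since the equivalence relation is compact. Given $\delta>0$, the compact set $\{y\in K_x:\|yv-v\|\geq\delta\}$ misses $G_x$. Urysohn's lemma on the quotient gives a continuous, left $\mG$-invariant $h\geq0$ on $\mK$ which vanishes on this set and has integral $1$ over $K_x$. Choose $\varphi\in\wE^r$ with $\varphi(x)=v$. Then
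\[
t(x'):=\int_{K_{x'}}h(y)\,y\varphi(x')\,dy
\]
is $\mG$-invariant, is continuous by local triviality of $E$, and satisfies $\|t(x)-v\|\leq\delta$. The values at $x$ of invariant sections form a finite-dimensional subspace, which therefore contains $v$.

Point 2: these $y$ form a closed group containing $G_x$. By Point 1 it has the same invariant vectors as $G_x$. So the two Haar measures agree on the functions (\ref{mc}). Hence they are equal, and so are their supports.
\end{proof}

In particular, the convention of \cite{V} that $\mG$ coincides with its spectral bundle holds automatically for compact $\mG\subseteq\mK$.

By an {\em extension} we mean a quotient $\mF$ of $\mB$ in which $\mA$ embeds. It is a $C(X)$-algebra, and $\mO_E$ embeds in it fibre by fibre, because $\mO_d$ is simple. The formula for $\sigma$ defines an endomorphism of $\mF$ extending $\rho$, with $\psi b=\sigma(b)\psi$. Hence an element of $\mA'\cap\mF$ is central if and only if $\sigma$ fixes it.

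\begin{lem}\label{coef}
Let $\mF$ be an extension.
\begin{enumerate}
\item $\mF=[\mA\wE^r:r\geq0]$.
\item An element $t\in\mA$ belongs to $(\rhors)$ if and only if all its {\em coefficients} $\varphi^*t\varphi'$, $\varphi\in\wE^s$, $\varphi'\in\wE^r$, commute with $\mA$. It belongs to $(\rhors)_\eps$ if and only if they are central in $\mF$.
\end{enumerate}
\end{lem}

\begin{proof}
Point 1: the contractions $\varphi^*R$, with $\varphi\in\wE^{d-1}$ and $R\in\wa{\lambda E}$, span every fibre of $E$. By (\ref{pu}) their closed span is $\wE$. Since $R\in\mA$, we get $\wE^*\subseteq[\mA\wE^{d-1}]$. The space $[\mA\wE^r:r\geq0]$ is an algebra by (\ref{rel}), and it contains $\mA$, $\wE$ and $\wE^*$.

Point 2: for $c=\varphi^*t\varphi'$ and $a\in\mA$,
\begin{align*}
ca-ac&=\varphi^*\bigl(t\rho^r(a)-\rho^s(a)t\bigr)\varphi'\ ,\\
\sigma(c)-c&=\varphi^*\bigl(\eps(s,1)^*\rho(t)\eps(r,1)-t\bigr)\varphi'\ .
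\end{align*}
Since $b=\sum_{L,M}\psi_L(\psi_L^*b\psi_M)\psi_M^*$, an element whose coefficients vanish is zero.
\end{proof}

We say that $\mG$ {\em acts on} an extension $\mF$ if each $y\in G_x$ induces an automorphism $\alpha_y$ of $\mF_x$ which fixes $\mA_x$ and equals $y$ on $E_x$. This is automatically a gauge action. Indeed,
\[
\alpha_y((a\varphi)_x)=\sum_L\langle\psi_L(x),y\varphi(x)\rangle\,(a\psi_L)_x
\]
is continuous in $y\in\mG$; joint continuity follows from Lemma \ref{coef}, Point 1, because the $\alpha_y$ are isometric.

The bundle $\mK$ acts on $\mB$. To see this, write $y\in K_x$ as $e^{iH}$, with $H$ self-adjoint and traceless. Extending $H$ to a section with the same properties gives a section $u$ of $\mK$ through $y$. The substitution $a\mapsto a$, $\psi\mapsto u\psi$ preserves (\ref{rel}), so it defines an automorphism of $\mB$ and hence of $\mB_x$.

When $\mG$ acts on $\mF$, we put
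\[
m_x(b):=\int_{G_x}\alpha_y(b_x)\,dy\ ,\qquad b\in\mF\ .
\]
Let $n_r(x)$ be the dimension of the space of $G_x$-invariant vectors in $E_x^r$, and $U_\mG$ the largest open set on which every $n_r$ is locally constant. Clearly $U_\mK=X$.

\begin{lem}\label{mean}
Let $\mG$ act on an extension $\mF$, with $(\iota,E^r)_\mG\subseteq\mA$ for all $r$.
\begin{enumerate}
\item For $b\in[C_0(U_\mG)\mF]$ there is $m(b)\in\mA$ such that $m(b)_x=m_x(b)$ for all $x$.
\item For all $b\in\mF$ and $x\in X$, the element $b_x$ lies in the closed span of
\begin{equation}\label{four}
\psi(x)^*m_x(\varphi b)=\int_{G_x}\langle\psi(x),y\varphi(x)\rangle\,\alpha_y(b_x)\,dy\ ,\qquad\psi,\varphi\in\wE^r\ ,\ r\geq0\ .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Point 1: let $e_r(x)$ be the projection onto the $G_x$-invariant vectors of $E^r_x$. By Lemma \ref{lift}, a basis of its range extends to invariant sections, which remain independent near $x$. Hence $e_r$ is continuous on $U_\mG$. For $b=fa\varphi$ with $f\in C_0(U_\mG)$, take $m(b)=a\cdot(fe_r\varphi)\in\mA$. Since $\|m_x(b)\|\leq\|b\|$, the assertion passes to the closed span of these elements.

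Point 2: the integral $\int h(y)\alpha_y(b_x)\,dy$ is close to $b_x$ when $h$ is a continuous probability density concentrated near $1\in G_x$. Such an $h$ is a uniform limit of linear combinations of the functions (\ref{mc}).
\end{proof}

\begin{lem}\label{centre}
The centre of $\mB$ is
\[
\mC=[\psi^*t:\ \psi\in\wE^r,\ t\in(\iota,\rho^r)_\eps,\ r\geq0]\ .
\]
Each $\mC_x$ is $K_x$-invariant, and $K_x$ acts transitively on its spectrum.
\end{lem}

\begin{proof}
The elements $\psi^*t$ are central by Lemma \ref{coef}. Conversely, let $c\in\mC$ and $\varphi\in\wE^r$, and put $t:=m(\varphi c)\in\mA$, the average being over $\mK$. By (\ref{four}), each $\psi^*t$ is central in every fibre of $\mB$, hence in $\mB$. So $t\in(\iota,\rho^r)_\eps$. Point 2 of Lemma \ref{mean} and (\ref{pu}) now give the first assertion.

Invariance follows from $\alpha_y(\psi(x)^*t_x)=(y\psi(x))^*t_x$. The case $r=0$ above gives $m(\mC)\subseteq C(X)$, so the invariant elements of $\mC_x$ are scalars. Invariant functions separate the orbits of a compact group; hence there is only one orbit.
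\end{proof}

\section{Hilbert extensions.}\label{main}

\subsection{Sections and dual actions.}

The following is \cite[Theorem 6.5]{V} without the clause (\ref{min}). It does not need (\ref{quasi}).

\begin{thm}\label{thm}
Let $\rho$ be weakly special, and let $E$ have rank $d$ and first Chern class $c_1(\rho)$. The following are equivalent:
\begin{enumerate}
\item $\Omega_E\to X$ has a section;
\item there are a compact group bundle $\mG\subseteq\mathcal{SU}E$ and a dual action $\nu$ extending $\mu$, such that $\nu(\ers)_\mG=(\rhors)_\eps$ for all $r,s$, and $\mA$ embeds in $\cp$ as the fixed-point algebra of the gauge action.
\end{enumerate}
Moreover, the sections are in one-to-one correspondence with these pairs $(\mG,\nu)$.
\end{thm}

\begin{proof}
{\bf (2) $\Rightarrow$ (1)}: since $\nu$ extends $\mu$, there is a canonical epimorphism $\pi:\mB\to\cp$. On the generators of $\mC$ given by Lemma \ref{centre},
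\begin{equation}\label{sec}
\pi(\psi^*t)=\langle\psi,\nu^{-1}(t)\rangle\in C(X)\ .
\end{equation}
So $\pi|_\mC$ is a section.

\medskip
{\bf (1) $\Rightarrow$ (2)}: let $\chi:\mC\to C(X)$ be a section, and $\chi_x$ the character of $\mC_x$ that it induces. Define
\[
\mF:=\mB/[(\ker\chi)\mB]\ ,\qquad G_x:=\{y\in K_x:\chi_x\circ\alpha_y=\chi_x\}\ ,
\]
and let $\eta:\mB\to\mF$ be the quotient map. The induced map $\eta_x:\mB_x\to\mF_x$ has kernel $[(\ker\chi_x)\mB_x]$ and equals $\chi_x$ on $\mC_x$. Hence the action of $G_x$ descends to $\mF_x$.

For $t\in(\iota,\rho^r)_\eps$ put $\tilde t:=\sum_L\psi_L\chi(\psi_L^*t)\in\wE^r$, so that $\chi(\psi^*t)=\langle\psi,\tilde t\,\rangle$. By Lemma \ref{centre},
\begin{equation}\label{stab}
G_x=\{y\in K_x:\ y\tilde t(x)=\tilde t(x)\text{ for all }t\in(\iota,\rho^r)_\eps,\ r\geq0\}\ .
\end{equation}
Thus $\mG:=\bigcup_xG_x$ is closed in $\mK$. The main step is to show that
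\begin{equation}\label{key}
\eta_x\ \text{ maps }\mA_x\text{ isomorphically onto the $G_x$-fixed part of }\mF_x\ .
\end{equation}

Suppose that $a\in\mA_x$ lies in $[(\ker\chi_x)\mB_x]$. Since $a$ is $K_x$-invariant, transitivity shows that $a\in[(\ker\omega)\mB_x]$ for every character $\omega$ of $\mC_x$. So $a$ vanishes in every fibre of the $\mC_x$-algebra $\mB_x$, and $a=0$.

Next, let $b\in\mB$ be such that $\eta_x(b_x)$ is $G_x$-fixed, and let $\delta>0$. The compact set
\[
S:=\{y\in K_x:\|\eta_x(\alpha_y(b_x))-\eta_x(b_x)\|\geq\delta\}
\]
misses $G_x$. So the compact set $\{\chi_x\circ\alpha_y:y\in S\}$ does not contain $\chi_x$. Choose a positive $c\in\mC$ such that $h(y):=\chi_x(\alpha_y(c_x))$ vanishes on $S$ and $h(1)>0$, normalized so that $\int_{K_x}h=1$. The average $m(cb)$ over $\mK$ belongs to $\mA$, and
\[
\eta_x(m(cb)_x)=\int_{K_x}h(y)\,\eta_x(\alpha_y(b_x))\,dy
\]
is within $\delta$ of $\eta_x(b_x)$. As $\eta_x(\mA_x)$ is closed, this proves (\ref{key}).

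By (\ref{key}) and (\ref{pu}), $\mF$ is an extension on which $\mG$ acts with fixed-point algebra $\mA$. In particular $\mO_\mG=\mO_E\cap\mA$ in $\mF$. Let $\nu:\mO_\mG\to\mA$ be this inclusion; it extends $\mu$ and intertwines $\sigma$ with $\rho$. An element of $(\ers)_\mG$ has coefficients in $C(X)$, so it lies in $(\rhors)_\eps$ by Lemma \ref{coef}. Conversely, an element of $(\rhors)_\eps$ has coefficients in $\eta(\mC)=C(X)$, so it lies in $(\ers)\cap\mA=(\ers)_\mG$. Thus $\nu$ is a dual action with the required range.

Finally, universality factors $\eta$ into epimorphisms
\[
\mB\xrightarrow{\ \pi\ }\cp\longrightarrow\mF\ .
\]
By (\ref{sec}) we have $\pi(\mC)=C(X)$. The second map is the identity on $C(X)$, so $\pi|_\mC=\chi$. Therefore $\pi$ kills $\ker\eta$, and the second map is an isomorphism.

\medskip
{\bf The correspondence}: we have just seen that the pair constructed from $\chi$ returns the section $\chi$. Conversely, start from a pair $(\mG,\nu)$, and let $(\mG',\nu')$ and $\mF$ be constructed from $\chi=\pi|_\mC$. By (\ref{sec}), $\tilde t=\nu^{-1}(t)$. So $\mG'=\mG$ by (\ref{stab}) and Lemma \ref{lift}. Since $\pi$ factors through $\mF$, we have $\nu'(t)=t=\nu(t)$ in $\cp$ for all $t\in\mO_\mG$.
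\end{proof}

\subsection{Minimality.}

For $\mG$ as in Theorem \ref{thm}, Lemma \ref{lift} shows that $n_r(x)$ is the rank of the form $(t,t')\mapsto(t^*t')(x)$ on $(\iota,\rho^r)_\eps$. So the functions $n_r$ and the set $U:=U_\mG$ are defined by $(\rho,\eps)$ alone. We write $\rho_x$ for the endomorphism induced on $\mA_x$.

\begin{defn}
A point $x\in X$ is {\bf regular} if $x\in U$, or if the map $(\iota,\rho^r)\to(\iota,\rho_x^r)$ is onto for every $r$.
\end{defn}

\begin{thm}\label{thmmin}
Let $\rho$ be quasi-special, and let $\mF=\cp$ be as in Theorem \ref{thm}.
\begin{enumerate}
\item If $b\in\mA'\cap\mF$ and $x$ is regular, then $b_x\in\mZ_x$.
\item If every point is regular, then $\mA'\cap\mF=\mZ$.
\item The open set $U$ is dense in $X$.
\end{enumerate}
Consequently, {\rm(H)} always implies {\rm(S)}, and the two are equivalent when every point is regular.
\end{thm}

\begin{proof}
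Point 1: for $\varphi\in\wE^r$, the element $m_x(\varphi b)$ lies in $\mA_x$ by (\ref{key}). It belongs to $(\iota,\rho_x^r)$, because $\varphi ba=\rho^r(a)\varphi b$ for $a\in\mA$. It lifts to some $t\in(\iota,\rho^r)$: if $x\in U$, take $t=m(f\varphi b)$ with $f\in C_0(U)$ and $f(x)=1$; otherwise use the definition of regularity. By (\ref{quasi}),
\[
t\in[(\iota,\rho^r)_\eps\mZ]\subseteq[\wE^r\mZ]\ ,
\]
so $\psi^*t\in\mZ$ for all $\psi\in\wE^r$. Thus all the elements (\ref{four}) lie in $\mZ_x$, and so does $b_x$.

Point 2: apply (\ref{pu}).

Point 3: we use the following theorem of Montgomery and Zippin (\cite{MZ}). A closed subgroup $G$ of a compact Lie group has a neighbourhood such that every closed subgroup contained in it is conjugate to a subgroup of $G$. In a non-empty open set trivializing $E$, choose $x$ so that $G_x$ has the least dimension and, subject to this, the fewest components. Since $\mG$ is closed, $G_{x'}$ lies in such a neighbourhood of $G_x$ for $x'$ near $x$. By the choice of $x$, it is conjugate to $G_x$ itself. Hence $x\in U$.
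\end{proof}

\begin{rem}\label{locsec}
We have $U=X$ if the spaces $(\iota,\rho^r)_\eps$ are locally trivial fields of Hilbert spaces. We also have $U=X$ whenever $\mK\to\mG\backslash\mK$, $y\mapsto\dot y$, has local sections, as the proof in \cite{V} requires.

Indeed, let $\tau$ be a local section near the class of $1_x\in K_x$, and let $u$ be a section of $\mK$ with $u(x)=g\in G_x$. Then
\[
x'\mapsto u(x')\,\tau(\dot u(x'))^{-1}\,\tau(\dot1_{x'})
\]
is a local section of $\mG$ through $g$. The $G_x$-invariant vectors of $E_x^r$ are the common fixed vectors of finitely many such $g$, so $n_r\leq n_r(x)$ near $x$. Lemma \ref{lift} gives the opposite inequality.
\end{rem}

\begin{rem}
The description of intertwiners in \cite[Theorem 6.14]{V} does not need regularity. For quasi-special $\rho$, Theorem \ref{thm}, Lemma \ref{coef} and (\ref{quasi}) give
\[
(\rhors)=[\wE^s\mZ\wE^{r*}]\cap\mA\ .
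\]
Since $\mZ\subseteq(\rho,\rho)$, it follows that $\mM:=[\wE\mZ]$ is a Hilbert $\mZ$-bimodule. The right-hand side is then the space of $\mG$-invariant operators from $\mM^r$ to $\mM^s$.
\end{rem}

\subsection{An example. A section but no Hilbert extension.}\label{example}

Let $\psi_1,\psi_2$ generate $\mO_2$, and let $\mO_2^+$ be the subalgebra fixed by $\psi_i\mapsto-\psi_i$. Put $\mD:=C([0,1],M_2(\mO_2))$, regard the $\psi_i$ as constant multiples of the identity matrix, and define
\[
\mA:=\left\{a\in\mD:\ a(0)\in\begin{pmatrix}\mO_2&0\\0&\mO_2^+\end{pmatrix}\right\}\ ,\qquad\rho(a):=\sum_i\psi_ia\psi_i^*\ .
\]
The algebra $\mA$ contains the ideal $\mJ:=C_0((0,1],M_2(\mO_2))$. Since $\mO_2$ is simple, $\mA'\cap\mD=C([0,1])$. Hence $X=[0,1]$ and $\mZ=C(X)$, and $\mA$ is a continuous bundle over $X$.

Let $E=X\times\mathbb C^2$, so that $\mO_E=C(X,\mO_2)\subset\mD$. The coefficients of an intertwiner lie in $\mA'\cap\mD$, so $(\rhors)=(\ers)\cap\mA$. All these are symmetry intertwiners for $\eps:=\theta$. The isometry $R=(\psi_1\psi_2-\psi_2\psi_1)/\sqrt2\in\mA$ satisfies $R^*\rho(R)=-\frac12$ and $RR^*=P_{\eps,2}$. Thus $\rho$ is special, with $d=2$ and $c_1(\rho)=0$. For $\mu$ we take the inclusion $\mO_\mK\subset C(X,\mO_2^+)\subset\mA$.

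\begin{prop}
For this endomorphism {\rm(S)} holds and {\rm(H)} fails, even if $\nu$ is not required to extend $\mu$.
\end{prop}

\begin{proof}
The inclusions of $\mA$ and $\mO_E$ in $\mD$ induce a morphism $\mB\to\mD$. It sends $\mC$ into $\mA'\cap\mD=C(X)$, which proves (S).

Suppose that $\mG$, $\nu$ and $\mF=\cp$ satisfy (H). Let $\phi_1,\phi_2$ be an orthonormal basis of the copy of $\wE$ in $\mF$, and let $\xi\in C(X)$ be the function $\xi(x)=x$. Below, products involving the $\psi_i$ are formed in $\mD$, and are used in $\mF$ only when they belong to $\mA$.

{\em Step 1: we may assume that $\xi\phi_j=\xi\psi_j$.} We have $\xi\psi_j\in(\iota,\rho)$ and $\psi_j\psi_l\in(\iota,\rho^2)$. By minimality, the elements
\[
w_{ij}:=\phi_i^*(\xi\psi_j)\ ,\qquad v_{ik,jl}:=(\phi_i\phi_k)^*(\psi_j\psi_l)
\]
belong to $C(X)$. As matrices they satisfy $w^*w=\xi^2 1$ and $w\otimes w=\xi^2v$. So $u:=w/\xi$ is a continuous map $(0,1]\to U(2)$ with $u\otimes u=v$.

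The cluster set of $u$ at $0$ is a decreasing intersection of non-empty compact connected sets, so it is non-empty and connected. It is contained in $\{g:g\otimes g=v(0)\}$, which has at most two points. Hence $u$ extends continuously to $X$. Replacing $\phi_j$ by $\sum_i\phi_iu_{ij}$ gives the claim. Since $\mJ=[\mA\xi]$, it follows that
\begin{equation}\label{agree}
k\phi_1=k\psi_1\ ,\qquad k\in\mJ\ .
\end{equation}

{\em Step 2: an element of the relative commutant.} Let $p:=\mathrm{diag}(1,0)$. Both $p$ and $p\psi_1^*$ belong to $\mA$, so we can define
\[
q:=p-(p\psi_1^*)\phi_1\in\mF\ .
\]
For $a\in\mA$, the element $k:=pa-ap$ lies in $\mJ$, because $a(0)$ is diagonal. Using $\phi_1a=\rho(a)\phi_1$, $\psi_1^*\rho(a)=a\psi_1^*$ and (\ref{agree}), we get
\[
qa-aq=k-(k\psi_1^*)\phi_1=k-k\psi_1^*\psi_1=0\ .
\]
By minimality, $q\in C(X)$. But (\ref{agree}) also gives $\xi q=0$. Hence $q=0$.

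{\em Step 3: the gauge action at $0$.} For odd $r$, every element of $(\iota,\rho^r)=\wE^r\cap\mA$ vanishes at $0$, by the definition of $\mA$. Since $\nu$ preserves inner products, so does every element of $(\iota,E^r)_\mG$. Lemma \ref{lift} therefore gives $-1\in G_0$. This element fixes $\mA_0$ and changes the sign of $\phi_1(0)$, so
\[
0=q_0+\alpha_{-1}(q_0)=2p_0\ .
\]
This is a contradiction, because $p_0\neq0$ in $\mA_0=\mO_2\oplus\mO_2^+$, and $\mA_0$ embeds in $\mF_0$.
\end{proof}

Every vector bundle over $[0,1]$ is trivial, so $(\mA,\rho)$ has no Hilbert extension for any $E$ of rank $2$.

The group bundle given by Theorem \ref{thm} has $G_0=\{\pm1\}$ and $G_x=\{1\}$ for $x>0$. Here $\mK\to\mG\backslash\mK$ has no local section near the class of $(0,1)$. Indeed, such a section would be the identity over $x>0$, whereas $(x,1)$ and $(x,-1)$ have the same limit in the quotient as $x\to0$. This is the point at which the proof in \cite{V} breaks down.

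\end{document}
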